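\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ftc}{\textsc{Fractional Total Coloring}}
\newcommand{\cf}{\chi''_f}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}

\title{The Complexity of Fractional Total Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total coloring asks for a simultaneous coloring of the vertices and edges of a graph. The value of its linear programming relaxation, the fractional total chromatic number, always lies between $\Delta+1$ and $\Delta+2$, where $\Delta$ is the maximum degree. It can be computed in polynomial time on average, and the graphs attaining the upper bound can be recognized in linear time. Its worst-case complexity has remained open.

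We show that deciding whether the lower bound is attained is NP-complete for every fixed $\Delta\ge 3$, even for regular bipartite graphs. In fact, there is a constant $c>0$, independent of $\Delta$, such that it is NP-hard to distinguish graphs that have an integral total coloring with $\Delta+1$ colors from graphs whose fractional total chromatic number is at least $\Delta+1+c$. Thus the trivial additive error of $1/2$ is optimal up to a constant factor, unless $\mathrm{P}=\mathrm{NP}$. We also show that the exact problem stays NP-hard for regular $n$-vertex graphs of degree at least $n-n^{\varepsilon}$.
\end{abstract}

\section{Introduction}

Vertex coloring and edge coloring are both NP-hard, but their fractional relaxations behave very differently. The fractional chromatic number is hard even to approximate~\cite{LY94}, whereas the fractional chromatic index can be computed in polynomial time using the matching polytope~\cite{Edm65,GLS81}. Total coloring combines the two problems. It is usually regarded as a relative of edge coloring, because the number of colors needed is essentially determined by the maximum degree. One may therefore hope that its relaxation is tractable as well.

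In this paper, we show that it is not, unless $\mathrm{P}=\mathrm{NP}$. We first define the problem and review what is known about it.

\paragraph{Problem definition}
Let $G=(V,E)$ be a simple graph with maximum degree $\Delta$. The members of $V\cup E$ are the \emph{elements} of $G$. A \emph{total matching} is the union of an independent set $I\subseteq V$ and a matching of $G-I$. We write $\T$ for the set of all total matchings. A \emph{total coloring} is a partition of the elements into total matchings, and $\chi''(G)$ is the smallest number of classes in such a partition.

A \emph{fractional total coloring} is a vector $y\in\mathbb{R}_+^{\T}$ with $\sum_{T\ni z}y(T)=1$ for every element $z$. Its \emph{value} is $\sum_{T\in\T}y(T)$. The problem {\ftc} asks for the minimum value $\cf(G)$, the \emph{fractional total chromatic number} of $G$. A vertex of maximum degree and its edges are pairwise in conflict, so
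$$\Delta+1\le\cf(G)\le\chi''(G).$$

\paragraph{Related work}
Behzad and Vizing conjectured that $\chi''(G)\le\Delta+2$. Kilakos and Reed~\cite{KR93} proved the fractional version, $\cf(G)\le\Delta+2$. Meagher~\cite{Mea04} gave an algorithm that computes $\cf$ in polynomial time on average. Ito, Kennedy, and Reed~\cite{IKR09} pointed out that the worst-case complexity is unknown; see also Kennedy's thesis~\cite{Ken11}. They showed that $K_{2r}$ and $K_{r,r}$ are the only connected graphs with $\cf=\Delta+2$, which makes this case easy to recognize. At the other end of the interval, large girth forces $\cf$ to be equal or close to $\Delta+1$~\cite{KKK11,KKS10}. Ferrarini and Gualandi~\cite{FG22} compute $\cf$ by column generation and study the associated polytope.

For the integral problem, S\'anchez-Arroyo~\cite{SA89} proved NP-hardness, and McDiarmid and S\'anchez-Arroyo~\cite{MSA94} extended it to $\Delta$-regular bipartite graphs for every $\Delta\ge3$. These reductions start from edge coloring, whose relaxation is easy, so they do not yield hardness for $\cf$. We borrow one ingredient from them: the graph $K_{\Delta-1,\Delta}$ with pendant edges, which forces those edges to share a color. Our analysis of it is related to the counting argument of Hilton~\cite{Hil91} for nearly complete bipartite graphs.

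For dense graphs, Chetwynd and Hilton~\cite{CH88} introduced \emph{conformability}, a parity condition that is necessary for $\chi''=\Delta+1$. Chetwynd, Hilton, and Zhao~\cite{CHZ91} showed that it is sufficient for regular graphs of odd order and very high degree. Pint\'er~\cite{Pin26} recently proved that testing conformability is NP-complete, even for connected regular graphs. This result, too, concerns integral colorings.

\paragraph{Results and structure of this paper}
In Section~\ref{sec:background}, we explain why the equivalence of optimization and separation does not decide the complexity of {\ftc}, and we prepare the problem from which we reduce.

In Section~\ref{sec:bipartite}, we prove our main result. There is an absolute constant $c>0$ such that, for every $\Delta\ge3$, it is NP-hard to distinguish $\chi''(G)=\Delta+1$ from $\cf(G)\ge\Delta+1+c$ for $\Delta$-regular bipartite graphs. This settles the complexity of {\ftc} and strengthens the theorem of McDiarmid and S\'anchez-Arroyo. A gadget that transmits one color gives us a gap that shrinks as $\Delta$ grows. We avoid this loss with a gadget that transmits a set of about $\Delta/6$ colors at once.

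In Section~\ref{sec:dense}, we give a second reduction, based on parity. It shows that the problem is NP-hard for regular graphs of degree at least $n-n^{\varepsilon}$.

\section{Background}\label{sec:background}

\subsection{LP formulation}

Subsets of total matchings are total matchings, so covering every element at least once costs the same as covering it exactly once. By LP duality, $\cf(G)$ is therefore the value of
\begin{alignat*}{3}
\text{[D]}\quad \max\quad && \sum_{z\in V\cup E}\pi(z)\\
\text{s.t.}\quad && \sum_{z\in T}\pi(z)&\le 1 &&\qquad\forall\;T\in\T\\
&& \pi(z)&\ge 0&&\qquad\forall\;z\in V\cup E.
\end{alignat*}
A basic optimal fractional total coloring has at most $|V|+|E|$ nonzero entries, each of polynomial encoding length. Hence deciding whether $\cf(G)\le r$ for a given rational $r$ is in NP.

For $\mathcal{F}\subseteq\T$ we write $y(\mathcal{F}):=\sum_{T\in\mathcal{F}}y(T)$. Let $K$ be a subgraph of $G$. A total matching $T$ of $G$ \emph{exposes} a vertex $v$ \emph{in $K$} if $T$ contains neither $v$ nor an edge of $K$ at $v$. No total matching contains two of these $\deg_K(v)+1$ elements. Thus every fractional total coloring $y$ of value $t$ satisfies
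\begin{equation}\label{eq:exposed}
y(\{T\in\T : T\text{ exposes $v$ in }K\})=t-\deg_K(v)-1 .
\end{equation}
In a total coloring, a vertex \emph{misses} a color if that color appears neither on the vertex nor on one of its edges.

\subsection{Optimization and separation}\label{sec:separation}

Separating over the feasible region of [D] amounts to finding a total matching of maximum weight. On any class of graphs where this takes polynomial time, the ellipsoid method computes $\cf$ in polynomial time~\cite{GLS81}.

In general, separation is NP-hard: with weight zero on the edges, it is the independent set problem. It follows that optimizing \emph{arbitrary} objectives over the feasible region is hard. But [D] has one particular objective, in which each edge counts as much as each vertex. This leaves at least $\Delta+1$ colors for the vertices, enough to color them greedily. Hardness for this objective has to come from the interaction between vertices and edges, and it requires a direct reduction.

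\subsection{A gap version of vertex coloring}

We use the following consequence of the PCP theorem. The gap is due to Petrank~\cite{Pet94}; a version for $5$-regular graphs is given by Feige et al.~\cite{FHKS02}.

\begin{theorem}[\cite{Pet94,FHKS02}]\label{thm:pcp}
There are constants $d_0\in\mathbb{N}$ and $\eta_0>0$ such that, for graphs $H$ of maximum degree at most $d_0$, it is NP-hard to distinguish the case that $H$ is $3$-colorable from the case that every assignment of three colors to $V(H)$ leaves at least $\eta_0|V(H)|$ edges monochromatic.
\end{theorem}

We convert this into a statement about the independence number $\alpha$ by a standard construction. The Cartesian product $H\,\square\,K_q$ has vertex set $V(H)\times\mathbb{Z}_q$. Two vertices $(u,i)$ and $(v,j)$ are adjacent if $u=v$ and $i\neq j$, or if $uv\in E(H)$ and $i=j$. Its independent sets correspond to the proper $q$-colorings of induced subgraphs of $H$. Moreover, a proper $q$-coloring $\varphi$ of $H$ gives the proper $q$-coloring $(v,i)\mapsto\varphi(v)+i$ of the product, in which every class has size $|V(H)|$.

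\begin{lemma}\label{lem:source}
For every $q\ge3$ there are $d\in\mathbb{N}$ and $\eta\in(0,1)$ such that, for graphs $F$ of maximum degree at most $d$, it is NP-hard to distinguish $\chi(F)\le q$ from $\alpha(F)\le(1-\eta)|V(F)|/q$.
\end{lemma}

\begin{proof}
Let $H$ be as in Theorem~\ref{thm:pcp}. Extend every vertex $v$ to a triangle $D_v$ using two new vertices. For every edge $e=uv$ of $H$, add a clique $Q_e$ on $q-3$ new vertices and join it completely to $D_u\cup D_v$. Call the result $H'$ and let $F:=H'\,\square\,K_q$. The degrees of $F$ are bounded in terms of $d_0$ and $q$, and $|V(H')|\le(3+d_0q)|V(H)|$. If $H$ is $3$-colorable, then $H'$ and $F$ are $q$-colorable.

Now let $H$ be of the second kind, and consider a proper $q$-coloring of $H'-X$ for some $X\subseteq V(H')$. Fix an order of the colors. If $D_v\cap X=\emptyset$, let $\varphi(v)\in\{1,2,3\}$ be the rank of the color of $v$ among the three colors on $D_v$. Otherwise let $\varphi(v):=1$. If $e=uv$ and $X$ avoids $D_u\cup D_v\cup Q_e$, then both triangles carry the three colors not used on $Q_e$, so $\varphi(u)\ne\varphi(v)$. Hence at most $d_0|X|$ edges are monochromatic under $\varphi$, and
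$$|X|\ge\frac{\eta_0}{d_0}|V(H)|\ge\eta|V(H')|\qquad\text{for }\eta:=\frac{\eta_0}{d_0(3+d_0q)}.$$
This shows $\alpha(F)\le(1-\eta)|V(H')|=(1-\eta)|V(F)|/q$.
\end{proof}

\section{Fractional total colorings of bipartite graphs}\label{sec:bipartite}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every $k\ge3$, it is NP-hard to distinguish $\chi''(G)=k+1$ from $\cf(G)\ge k+1+c$ for bipartite graphs $G$ of maximum degree $k$.
\end{theorem}

\begin{proof}
We reduce from the problem in Lemma~\ref{lem:source}. Let $F$ be a graph of maximum degree at most $d$. The construction depends on an integer $w$ with
$$w=1\qquad\text{or}\qquad 2\le w\le k/6 .$$
We choose $w$ and the number $q$ of colors at the end of the proof.

Let $J:=\{w,\dots,2w-2\}$. This set has $w-1$ members and is empty for $w=1$. A \emph{block} is a copy of the bipartite graph with sides
$$A=\{a_1,\dots,a_{k-1}\}\quad\text{and}\quad B=\{b_0,\dots,b_{k-1}\}$$
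that has all edges $a_ib_j$ except the edges $a_ib_0$ with $i\in J$. We call $b_0$ the \emph{hub}. It has degree $k-w$, and all other vertices of $B$ have degree $k-1$. The \emph{first port} and the \emph{second port} of the block are
$$P_1:=\{b_{k-1}\}\cup\{b_{2j}:j\in J\},\qquad P_2:=\{b_{k-2}\}\cup\{b_{2j+2w}:j\in J\}.$$
For $j\in J$ we have $2w\le2j\le4w-4$ and $4w\le 2j+2w\le k-4$. Hence the ports are disjoint sets of size $w$, and no port vertex has its index in $J\cup\{0\}$.

The graph $G$ consists of $2d$ blocks $K^v_1,\dots,K^v_{2d}$ for every $v\in V(F)$, a vertex $x_e$ for every $e\in E(F)$, and the following edges for every $v\in V(F)$.
\begin{itemize}
\item For $1\le i<2d$, join the hub of $K^v_{i+1}$ to all vertices in the first port of $K^v_i$.
\item Assign the edges $e$ of $F$ at $v$ to distinct blocks $K^v_i$ with $i$ even. Join $x_e$ to all vertices in the second port of the block assigned to $e$.
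\end{itemize}
Each such join adds a star with $w$ edges, which we call a \emph{bundle of $v$}.

The maximum degree of $G$ is $k$; note that $x_e$ has degree $2w\le k$. Also, $G$ is bipartite: one side consists of the sets $B$ of the even-numbered blocks and the sets $A$ of the odd-numbered blocks.

We prove two lemmas about a single block, and then one about $G$. The first shows that a block can pass a set of $w$ colors from its hub to both ports.

\begin{lemma}\label{lem:block-coloring}
A block has a total coloring with $k+1$ colors such that, for some set $C$ of $w$ colors,
\begin{enumerate}
\item[(i)] the hub misses every color in $C$;
\item[(ii)] in each port, every vertex misses exactly one color, and these $w$ colors form the set $C$;
\item[(iii)] the hub and the $2w$ port vertices have pairwise distinct colors, none of which is in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the colors $\mathbb{Z}_k\cup\{\infty\}$ and let $C:=J\cup\{\infty\}$. Start with the total coloring
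\begin{equation}\label{eq:cyclic}
a_i\mapsto\infty,\qquad b_j\mapsto j,\qquad a_ib_j\mapsto i+j \bmod k .
\end{equation}
It is proper because $i\neq0$ for all $a_i\in A$. Every vertex of $B$ misses $\infty$. For $j\in J$, both $a_j$ and $b_0$ miss $j$, since the edge $a_jb_0$ is absent. We modify the coloring in two steps.

First, for every $j\in J$, exchange the colors of the vertex $b_j$ and the edge $a_jb_j$. The edge receives $j$, which was missing at $a_j$. The vertex receives $2j$, which differs from the color $\infty$ of its neighbors. So the coloring is still proper. As $2j\notin J$, no vertex of $B$ now has a color in $J$.

Second, consider the edges $a_{k-j-r}\,b_{2j+r}$ for $j\in J$ and $r\in\{0,2w\}$. The numbers $j+r$ are distinct and lie between $1$ and $k-1$, and the same holds for the numbers $2j+r$. So these edges form a matching. They were not recolored in the first step, because $2j+r\notin J$. Thus $a_{k-j-r}\,b_{2j+r}$ has color $j$. Exchange its color with that of the vertex $a_{k-j-r}$. The edge receives $\infty$, which was missing at $b_{2j+r}$. The vertex receives $j$, which appears on no vertex of $B$. So the coloring is again proper.

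Now $b_{2j+r}$ misses $j$, while $b_{k-1}$ and $b_{k-2}$ miss $\infty$. Port vertices have degree $k-1$, so they miss no other color. This gives (ii). Nothing has changed at the hub, which gives (i). The hub and the port vertices are still colored by their indices, which gives (iii).
\end{proof}

The second lemma shows that the edges leaving a block cannot be spread over many more than $w$ colors, even fractionally. Let $\sigma:=0$ if $w=1$, and $\sigma:=1$ otherwise.

\begin{lemma}\label{lem:block-rigid}
Let $y$ be a fractional total coloring of $G$ of value $k+1+\delta$. Fix a block, and let $\Z$ be the set of total matchings of $G$ that contain an edge with exactly one endpoint in this block. Then
$$y(\Z)\le w+k\delta+\sigma .$$
\end{lemma}

\begin{proof}
For $T\in\T$, let $n_A:=|T\cap A|$ and $n_B:=|T\cap B|$. Let $f_A$ and $f_B$ be the numbers of vertices of $A$ and $B$ that $T$ exposes in the block. Counting the block edges in $T$ from both sides gives $k-1-n_A-f_A=k-n_B-f_B$, that is,
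\begin{equation}\label{eq:balance}
n_B+f_B=1+n_A+f_A .
\end{equation}
All edges leaving the block do so at $B$. Hence $T\in\Z$ implies $f_B\ge1$. Writing $[\,\cdot\,]$ for the indicator of a statement, we claim that
\begin{equation}\label{eq:valid}
n_B+[T\in\Z]\;\le\;1+f_A+\sigma\cdot[b_0\in T].
\end{equation}
This is clear if $n_B=0$, and it follows from~\eqref{eq:balance} if $n_A=0$. Suppose both are positive. Every vertex of $B\setminus\{b_0\}$ is adjacent to all of $A$, and so is $b_0$ when $w=1$. Therefore $T\cap B=\{b_0\}$ and $\sigma=1$. The left-hand side is then at most $2$ and the right-hand side is at least $2$.

Multiply~\eqref{eq:valid} by $y(T)$ and sum over all $T$. The terms $n_B$ sum to $k$, and the terms $[b_0\in T]$ sum to $1$. The set $A$ has $w-1$ vertices of degree $k-1$, and its other vertices have degree $k$. By~\eqref{eq:exposed}, the terms $f_A$ therefore sum to $(k-1)\delta+w-1$. We obtain
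$$k+y(\Z)\le(k+1+\delta)+(k-1)\delta+(w-1)+\sigma,$$
which is the claimed bound.
\end{proof}

\begin{lemma}\label{lem:reduction}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] If $\chi(F)\cdot w\le k+1$, then $\chi''(G)=k+1$.
\item[(b)] If $\cf(G)=k+1+\delta$, then
$$w-3d(k\delta+\sigma)\;\le\;(k+1+\delta)\,\frac{\alpha(F)}{|V(F)|}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose for every $v\in V(F)$ a set $C_v$ of $w$ out of $k+1$ colors, so that adjacent vertices receive disjoint sets. We color the blocks $K^v_1,\dots,K^v_{2d}$ in this order. Each block receives the coloring of Lemma~\ref{lem:block-coloring}, with the colors renamed so that
\begin{itemize}
\item the set $C$ becomes $C_v$;
\item if the block is assigned to an edge $uv$, the vertices of its second port receive the colors in $C_u$;
\item if the block has a predecessor, the color of its hub appears on no vertex in the first port of the predecessor.
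\end{itemize}
By (iii), these three requirements concern disjoint sets of original colors. The new color of the hub has to avoid at most $3w$ colors, and $3w<k+1$. So such a renaming exists.

Give each bundle edge the color missing at its port vertex. By (ii), every bundle of $v$ uses each color of $C_v$ exactly once. By (i) and the third requirement, there is no conflict along the bundles between consecutive blocks. For $e=uv$, the edges at $x_e$ have distinct colors because $C_u\cap C_v=\emptyset$. These edges and all neighbors of $x_e$ have colors in $C_u\cup C_v$. We give $x_e$ any other color and obtain a total coloring with $k+1$ colors.

(b) Let $y$ be an optimal fractional total coloring, and put $\lambda:=k\delta+\sigma\ge0$. For a bundle $L$, let $\T(L)$ be the set of total matchings containing an edge of $L$. Since $L$ is a star, $y(\T(L))=w$. If two bundles $L$ and $L'$ touch the same block, then both $\T(L)$ and $\T(L')$ lie in the set $\Z$ of that block. Lemma~\ref{lem:block-rigid} then gives
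\begin{equation}\label{eq:close}
y(\T(L)\setminus\T(L'))\le y(\Z)-w\le\lambda .
\end{equation}

Fix $v\in V(F)$ and list its bundles as $L_1,\dots,L_m$, where $m<3d$. Begin the list with the bundles between consecutive blocks, in their natural order. Then every bundle but the first touches a block that is also touched by an earlier bundle. By~\eqref{eq:close}, each intersection in
$$\R_v:=\T(L_1)\cap\dots\cap\T(L_m)$$
removes weight at most $\lambda$. Hence $y(\R_v)\ge w-3d\lambda$.

If $e=uv\in E(F)$, then a member of $\R_u\cap\R_v$ would contain two edges at $x_e$, so $\R_u\cap\R_v=\emptyset$. Thus $\{v:T\in\R_v\}$ is independent in $F$ for every $T\in\T$. It follows that
$$|V(F)|\,(w-3d\lambda)\le\sum_{v\in V(F)}y(\R_v)\le(k+1+\delta)\,\alpha(F).$$
This proves Lemma~\ref{lem:reduction}.
\end{proof}

It remains to choose $q$ and $w$, which will satisfy $qw\le k+1$. Let $d$ and $\eta$ be the constants of Lemma~\ref{lem:source} for $q$. If $\chi(F)\le q$, then $\chi''(G)=k+1$ by Lemma~\ref{lem:reduction}(a). If $\alpha(F)\le(1-\eta)|V(F)|/q$, then by Lemma~\ref{lem:reduction}(b) the number $\delta:=\cf(G)-k-1$ satisfies
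\begin{equation}\label{eq:gap}
w-3d(k\delta+\sigma)\le(1-\eta)\,\frac{k+1+\delta}{q}.
\end{equation}

\emph{Large $k$.} Let $d^*$ and $\eta^*$ be the constants for $q=6$, and put $k_0:=\lceil(36d^*+12)/\eta^*\rceil$. For $k\ge k_0$ take $q:=6$ and $w:=\lfloor k/6\rfloor\ge2$. Multiplying~\eqref{eq:gap} by $6$ gives
$$k-5-18d^*(k\delta+1)\le k-\eta^*k+1+\delta .$$
Therefore
$$19d^*k\delta\ge(18d^*k+1)\delta\ge\eta^*k-18d^*-6\ge\eta^*k/2,$$
and $\delta\ge c^*:=\eta^*/(38d^*)$. This bound does not depend on $k$.

\emph{Small $k$.} For $3\le k<k_0$ take $q:=k+1$ and $w:=1$. Then $\sigma=0$, and~\eqref{eq:gap} gives $1-3dk\delta\le1-\eta+\delta$. Hence $\delta\ge c_k:=\eta/(3dk+1)>0$.

The graph $G$ can be built in time polynomial in $k$ and $|V(F)|$. Theorem~\ref{thm:main} follows with $c:=\min\{c^*,c_3,\dots,c_{k_0-1}\}$.
\end{proof}

\paragraph{Reduction to regular graphs}
We now fill up the degrees of $G$. The construction has to preserve total colorability without knowing a coloring in advance.

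\begin{lemma}\label{lem:regular}
Let $k\ge3$. Given a bipartite graph $G$ of maximum degree $k$, one can construct in polynomial time a $k$-regular bipartite graph $G^*$ such that $\cf(G^*)\ge\cf(G)$, and such that $\chi''(G)=k+1$ implies $\chi''(G^*)=k+1$.
\end{lemma}

\begin{proof}
A \emph{connector} consists of two copies of $K_{k-1,k}$, with larger sides $\{b_0,\dots,b_{k-1}\}$ and $\{b'_0,\dots,b'_{k-1}\}$, together with the edges $b_0b'_1$ and $b_1b'_0$. Take copies $G_j$ and $G'_j$ of $G$ for $2\le j\le k-1$. For every $v\in V(G)$, add $k-\deg_G(v)$ connectors. In each of them, for $2\le j\le k-1$, join $b_j$ to the copy of $v$ in $G_j$, and join $b'_j$ to the copy of $v$ in $G'_j$.

The resulting graph $G^*$ is $k$-regular. To see that it is bipartite, use one bipartition of $G$ in all copies $G_j$ and the reversed one in all copies $G'_j$. It contains $G$ as a subgraph, so $\cf(G^*)\ge\cf(G)$.

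Given a total coloring of $G$ with $k+1$ colors, use it on every copy. A vertex $v$ misses exactly $k-\deg_G(v)$ colors. Assign one of them to each connector of $v$. Color both halves of such a connector by~\eqref{eq:cyclic}, where $\infty$ stands for the assigned color and $0$ stands for the color of $v$. All vertices $b_j$ and $b'_j$ miss $\infty$. We give this color to $b_0b'_1$, to $b_1b'_0$, and to the edges leading to the copies of $v$. Each of these edges has exactly one endpoint of color $0$, so the coloring is proper.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $c$ be the constant of Theorem~\ref{thm:main}. For every $\Delta\ge3$, it is NP-hard to distinguish $\chi''(G)=\Delta+1$ from $\cf(G)\ge\Delta+1+c$ for $\Delta$-regular bipartite graphs $G$. In particular, on these graphs:
\begin{enumerate}
\item[(a)] Deciding whether $\cf(G)=\Delta+1$ is NP-complete.
\item[(b)] Every graph parameter that lies between $\cf$ and $\chi''$ is NP-hard to approximate with additive error less than $c/2$.
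\end{enumerate}
\end{corollary}

By the theorem of Kilakos and Reed~\cite{KR93}, the answer $\Delta+3/2$ approximates $\cf$ with additive error at most $1/2$. So for $\cf$, part (b) is tight up to the value of $c$.

\paragraph{Growing degree}
The same gap holds when the degree is part of the input and grows almost linearly with the number of vertices.

\begin{corollary}\label{cor:growing}
For every $\varepsilon>0$, it is NP-hard to distinguish $\chi''(G)=\Delta+1$ from $\cf(G)\ge\Delta+1+c$ for bipartite graphs $G$ with $n$ vertices and maximum degree $\Delta\ge n^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
Use the reduction for large $k$ with $k:=\max\{k_0,(5d^*|V(F)|)^{\lceil1/\varepsilon\rceil}\}$. It runs in polynomial time, and $n\le5d^*k|V(F)|\le k^{1+\varepsilon}$.
\end{proof}

\paragraph{Maximum degree two}
If $\Delta\le2$, then every component is a path or a cycle, and a total matching of maximum weight can be found by dynamic programming. By Section~\ref{sec:separation}, $\cf$ can then be computed in polynomial time. Together with Corollary~\ref{cor:regular}, this determines the complexity of {\ftc} for every fixed maximum degree.

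\section{Fractional total colorings of dense graphs}\label{sec:dense}

The reduction above exploits the imbalance between the two sides of a block. In this section we use parity instead, and obtain hardness for graphs that are almost complete. The obstruction is a fractional form of conformability~\cite{CH88}. To construct total colorings, we follow the usual approach for dense graphs (cf.~\cite{CHZ91}): remove a few matchings, add a vertex, and color the edges of the resulting graph. For the last step we use the theorem of Chetwynd and Hilton~\cite{CH85} that the edges of every regular graph with an even number $p$ of vertices and degree at least $6p/7$ can be partitioned into perfect matchings.

\begin{theorem}\label{thm:dense}
For every $\varepsilon>0$, it is NP-hard to distinguish $\chi''(G)=\Delta+1$ from $\cf(G)>\Delta+1$ for $\Delta$-regular graphs $G$ with $n$ vertices and $\Delta\ge n-n^{\varepsilon}$.
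\end{theorem}

\begin{proof}
We reduce from $3$-colorability. Let $H$ be a graph with $h$ vertices. After adding isolated vertices, we may assume that $h$ is odd and at least $3$. Let $F:=H\,\square\,K_3$ and $N:=|V(F)|=3h$. If $H$ is $3$-colorable, then $V(F)$ can be partitioned into three independent sets of size $h$. Otherwise $\alpha(F)<h$. All degrees in $F$ are at least $2$. Put
$$D:=N-3,\qquad\mu:=|E(F)|-N,\qquad m:=\max\{\mu,(10N)^{\lceil1/\varepsilon\rceil}\},$$
and note that $\sum_{v\in V(F)}(\deg_F(v)-2)=2\mu$.

We define $G$ through its complement $\overline G$. Take the disjoint union of $\overline F$ and $m$ copies of $K_{D,D}$, and let $R$ be the set of vertices of these copies. Delete one edge from each of $\mu$ copies. Join each of the $2\mu$ endpoints of the deleted edges to one vertex of $F$, so that every $v\in V(F)$ receives $\deg_F(v)-2$ new edges.

Every vertex of $R$ has degree $D$ in $\overline G$. So does every $v\in V(F)$, since $(N-1-\deg_F(v))+(\deg_F(v)-2)=D$. Thus $G$ is regular, with
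$$n=N+|R|\qquad\text{and}\qquad\Delta=n-1-D=|R|+2 .$$
The number $n$ is odd, and $G[V(F)]=F$. The choice of $m$ ensures $n\ge10N$ and $n^{\varepsilon}\ge N$, so $\Delta\ge n-n^{\varepsilon}$.

We observe that no triangle of $\overline G$ contains a vertex of $R$. Indeed, $\overline G[R]$ is bipartite, the vertices of $R$ with a neighbor in $V(F)$ are pairwise nonadjacent in $\overline G$, and each of them has only one such neighbor.

Suppose first that $G$ has a fractional total coloring $y$ of value $\Delta+1=|R|+3$. Consider a total matching $T$ with $y(T)>0$. By~\eqref{eq:exposed}, $T$ exposes no vertex in $G$. As $n$ is odd, $T$ contains an odd number of vertices, and they form a clique of $\overline G$. If one of them lies in $R$, then by the observation it is the only vertex in $T$. Consequently, the total matchings in the support of $y$ that meet $R$ have total weight exactly $|R|$ and contain no vertex of $F$. The others have total weight $3$ and must cover $V(F)$. This gives $N\le3\alpha(F)$, so $H$ is $3$-colorable.

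Suppose now that $H$ is $3$-colorable, and partition $V(F)$ into independent sets $I_1,I_2,I_3$ of size $h$. For $i=1,2,3$, choose a perfect matching $M_i$ of $G-I_i$ that shares no edge with the matchings chosen earlier. This is possible because the available graph has even order $n-h$ and minimum degree at least $\Delta-h-2=n-N-h\ge n/2$, so it is Hamiltonian by Dirac's theorem.

Delete the edges of $M_1\cup M_2\cup M_3$ from $G$. Now the vertices of $F$ have degree $\Delta-2=|R|$, and the vertices of $R$ have degree $\Delta-3=|R|-1$. Add a new vertex $z$ and join it to all of $R$. The resulting graph is $|R|$-regular, has even order $n+1$, and satisfies $|R|=n-N\ge6(n+1)/7$. By the theorem of Chetwynd and Hilton, its edges can be partitioned into $|R|$ perfect matchings. Each of them contains exactly one edge $zr$ with $r\in R$. Replacing this edge by the vertex $r$ yields a total matching of $G$. Together with the three sets $I_i\cup M_i$, these total matchings partition the elements of $G$. Hence $\chi''(G)=|R|+3=\Delta+1$.
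\end{proof}

\section{Conclusion}

We have shown that {\ftc} is NP-hard for every maximum degree $\Delta\ge3$, and that an additive error bounded away from zero, uniformly in $\Delta$, cannot be avoided unless $\mathrm{P}=\mathrm{NP}$. It also follows that the graphs with $\cf=\Delta+1$ have no good characterization unless $\mathrm{NP}=\mathrm{coNP}$. This is in contrast to the graphs with $\cf=\Delta+2$, and to fractional edge coloring.

Our constant $c$ comes from the PCP theorem and is small, and the best additive error achievable in polynomial time is not known. Theorem~\ref{thm:dense} gives no constant gap, and Corollary~\ref{cor:growing} stops short of linear degree, so graphs with $\Delta=\Omega(n)$ might admit an arbitrarily small additive error. Finally, the graphs we construct are not planar, and our results leave the planar case open.

\begin{thebibliography}{99}

\bibitem{CH85} A.~G. Chetwynd and A.~J.~W. Hilton. Regular graphs of high degree are 1-factorizable. \emph{Proceedings of the London Mathematical Society} 50:193--206, 1985.

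\bibitem{CH88} A.~G. Chetwynd and A.~J.~W. Hilton. Some refinements of the total chromatic number conjecture. \emph{Congressus Numerantium} 66:195--216, 1988.

\bibitem{CHZ91} A.~G. Chetwynd, A.~J.~W. Hilton, and C.~Zhao. The total chromatic number of graphs of high minimum degree. \emph{Journal of the London Mathematical Society} 44:193--202, 1991.

\bibitem{Edm65} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards} 69B:125--130, 1965.

\bibitem{FHKS02} U.~Feige, M.~M. Halld\'orsson, G.~Kortsarz, and A.~Srinivasan. Approximating the domatic number. \emph{SIAM Journal on Computing} 32:172--195, 2002.

\bibitem{FG22} L.~Ferrarini and S.~Gualandi. Total coloring and total matching: Polyhedra and facets. \emph{European Journal of Operational Research} 303:129--142, 2022.

\bibitem{GLS81} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica} 1:169--197, 1981.

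\bibitem{Hil91} A.~J.~W. Hilton. The total chromatic number of nearly complete bipartite graphs. \emph{Journal of Combinatorial Theory, Series B} 52:9--19, 1991.

\bibitem{IKR09} T.~Ito, W.~S. Kennedy, and B.~A. Reed. A characterization of graphs with fractional total chromatic number equal to $\Delta+2$. \emph{Electronic Notes in Discrete Mathematics} 35:235--240, 2009.

\bibitem{KKK11} T.~Kaiser, A.~King, and D.~Kr\'al'. Fractional total colourings of graphs of high girth. \emph{Journal of Combinatorial Theory, Series B} 101:383--402, 2011.

\bibitem{KKS10} F.~Kardo\v{s}, D.~Kr\'al', and J.-S. Sereni. The last fraction of a fractional conjecture. \emph{SIAM Journal on Discrete Mathematics} 24:699--707, 2010.

\bibitem{Ken11} W.~S. Kennedy. \emph{Fractional Edge and Total Colouring}. PhD thesis, McGill University, 2011.

\bibitem{KR93} K.~Kilakos and B.~Reed. Fractionally colouring total graphs. \emph{Combinatorica} 13:435--440, 1993.

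\bibitem{LY94} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. \emph{Journal of the ACM} 41:960--981, 1994.

\bibitem{MSA94} C.~J.~H. McDiarmid and A.~S\'anchez-Arroyo. Total colouring regular bipartite graphs is NP-hard. \emph{Discrete Mathematics} 124:155--162, 1994.

\bibitem{Mea04} C.~J. Meagher. \emph{Fractionally Total Colouring Most Graphs}. MSc thesis, McGill University, 2004.

\bibitem{Pet94} E.~Petrank. The hardness of approximation: Gap location. \emph{Computational Complexity} 4:133--157, 1994.

\bibitem{Pin26} J.~Pint\'er. Conformability is NP-complete, even on connected regular graphs. arXiv:2606.21534, 2026.

\bibitem{SA89} A.~S\'anchez-Arroyo. Determining the total colouring number is NP-hard. \emph{Discrete Mathematics} 78:315--319, 1989.

\end{thebibliography}

\end{document}
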